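\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}{|0\rangle}
\newcommand{\bra}{\langle 0|}

\title{Counting Kuperberg's triangulations by curvature:\\ an exact formula and the universality of the exponent 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg used the $G_2$ spider to count the triangulations of an $n$-gon whose internal vertices have degree at least $6$, and Scherer proved that their number is asymptotic to $M\rho^n n^{-7}$. Both results depend on the fact that the unweighted count is governed by the dimension of a space of invariants. We solve the weighted problem. For arbitrary weights on the internal degrees, we determine the generating function from an explicit system of equations for the eigenvalues of three corner transfer matrices. When each unit of negative curvature has weight $t$, we integrate this system in closed form, as an average over the compact group $G_2$ and one further real variable. Kuperberg's identity is the case $t=1$. We deduce that for every $0<t\le1$ the weighted count is asymptotic to $M(t)\rho(t)^n n^{-7}$, with explicit $M(t)$ and $\rho(t)$, and that the total curvature of a random triangulation satisfies a central limit theorem.
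\end{abstract}

\section{Introduction}
\subsection{Motivation from the $G_2$ spider}

Call a triangulation of a polygon \emph{admissible} if every internal vertex has degree at least $6$. When built from equilateral triangles, such a triangulation $T$ is a disc of non-positive curvature. Its total negative curvature, in units of $\pi/3$, is
\[
k(T)=\sum_{o\text{ internal}}(\deg o-6).
\]
A fixed $n$-gon has finitely many admissible triangulations \cite{Kup}. Summing over them, put
\[
a_n(t)=\sum_T t^{k(T)},\qquad A(x)=1+\sum_{n\ge2}a_n(t)x^n,
\]
where $a_2=1$ counts the degenerate triangulation consisting of one edge. The sequence begins
\[
(a_n(t))_{n\ge2}=1,\ 1,\ 2,\ 5,\ 15,\ 49+t,\ 172+8t+t^2,\ \dots
\]

Let $b_n$ be the dimension of the space of invariants in the $n$-th tensor power of the $7$-dimensional representation of $G_2$, and let $B(x)=\sum b_nx^n$. Kuperberg \cite[Theorem 8.1]{Kup} proved that
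\begin{equation}\label{eq-kup}
B(x)=A(xB(x))\qquad\text{for } t=1,
\end{equation}
and Westbury \cite{Wes} later gave a bijective proof. Scherer \cite{Sch}, starting from a hypergeometric formula for $B$ \cite{BTWZ}, settled Kuperberg's conjecture on the growth rate and showed that $a_n(1)\sim M\rho^nn^{-7}$, with $\rho\approx6.8211$ and $M\approx1721.0$.

The exponent $7$ is unusual in the enumeration of planar maps. In Scherer's proof it arises as half the dimension of $G_2$, so the proof does not say whether it survives a change of weights. Nor does \eqref{eq-kup} count triangulations by a geometric parameter, such as the curvature or the number of triangles, a refinement to which Kuperberg draws attention in \cite[Section 8.4]{Kup}. We address both questions here.

Let $g$ be a Haar-distributed element of the compact group $G_2$, and let $S$ be independent of $g$ and uniform on $[0,1]$. Let $\chi+1$ be the trace of $g$ in the $7$-dimensional representation. Conjugate $g$ into a maximal torus and set
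\[
\Delta=\prod_{\text{roots }\gamma}(1-\gamma(g)),\qquad Z=S(1-S)\Delta .
\]
Then $-3\le\chi\le6$, and we will see that $0\le Z\le\zeta_*:=6^6/5^5$. For $0<t<6/5$, put
\[
s=\frac{1-t}{t^6},\qquad \theta=\frac{t^6\log(1/t)}{1-t},
\]
with $\theta=1$ at $t=1$. Note that $1+sZ>0$ in this range.

\begin{theorem}[Exact formula]\label{thm-exact}
Let $0<t<6/5$. There is a unique power series $c=c(x)$ with $c(0)=1$ such that
\begin{equation}\label{eq-c}
\Ex\left[\frac{1}{c-x\chi+sZ}\right]=\theta ,
\end{equation}
and
\begin{equation}\label{eq-A}
A(x)=1+x+\frac{x}{t^6}\,\Ex\left[\frac{\chi}{c-x\chi+sZ}\right].
\end{equation}
\end{theorem}

Since the $a_n(t)$ are polynomials, this determines the number of admissible triangulations of each perimeter and each curvature. At $t=1$ the two equations give $A=c+x$ and $B(x/A)=A$, which is \eqref{eq-kup}. Our proof uses neither webs nor crystals. The group $G_2$ appears only when we compute the periods of a family of elliptic curves.

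\begin{theorem}[Universality of the exponent]\label{thm-asym}
For $0<t\le1$, let $\rho=\rho(t)$ be the unique positive number for which
\[
\Ex[1/D_*]=\theta,\qquad\text{where } D_*=(6-\chi)/\rho+sZ,
\]
and put
\[
M(t)=\frac{5\sqrt3}{864\pi\,t^6}\left(\frac{\Ex[(6-\chi)D_*^{-2}]}{\Ex[D_*^{-2}]}\right)^{7}.
\]
Then, as $n\to\infty$, uniformly for $t$ in compact subsets of $(0,1]$,
\[
a_n(t)=M(t)\,\frac{\rho(t)^n}{n^7}\left(1+\oh\left(\frac{\log n}{n}\right)\right).
\]
\end{theorem}

Thus the exponent stays equal to $7$ however heavily curvature is penalized, and the constants of \cite{Sch} are the values at $t=1$. We do not treat the asymptotics for $t>1$.

\begin{corollary}\label{cor-clt}
Fix $0<t\le1$, and choose an admissible triangulation $T_n$ of the $n$-gon with probability proportional to $t^{k(T_n)}$. Then $(k(T_n)-\gamma n)/\sqrt n$ converges in law to a non-degenerate centered Gaussian, where $\gamma=t\rho'(t)/\rho(t)$. For uniform triangulations,
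\[
\gamma=\frac{11}{2}-\rho(1)^2\,\Ex\left[\frac{Z}{(6-\chi)^2}\right].
\]
\end{corollary}

\subsection{Arbitrary weights on the degrees}

We obtain Theorem \ref{thm-exact} from a more general result. Give each internal vertex of degree $d\ge6$ a weight $h_d$, let $A(x)$ be the corresponding generating function, and put $H(v)=\sum_{d\ge6}h_dv^d$.

\begin{theorem}[Arbitrary weights]\label{thm-general}
Suppose that the $h_d$ are independent indeterminates, or that $h_d=t^{d-6}$ with $t$ transcendental. There are unique power series $q_i,p_i,u_i$ $(i\ge1)$ in $x$, of orders exactly $6i-4$, $6i-3$, $6i$, for which the products
\[
Q(z)=\prod_i\left(1-\frac{q_i}z\right),\qquad P(z)=\prod_i\left(1-\frac{p_i}z\right),\qquad U(z)=\prod_i\left(1-\frac{u_i}z\right)
\]
satisfy
\begin{equation}\label{eq-bethe}
\left(\frac{xU(q_i)}{P(q_i)}\right)^2=q_i,\qquad
\left(\frac{xU(p_i)}{Q(p_i)}\right)^3=-p_i^2,\qquad
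H\left(\frac{P(u_i)}{Q(u_i)}\right)=u_i .
\end{equation}
Moreover, $A(x)=1+\sum_i(q_i-p_i)$.
\end{theorem}

The coefficients of $A$ are polynomials in the $h_d$, so they may afterwards be specialized freely. Taking all $h_d$ equal counts by area, and taking $h_6=0$ counts triangulations with internal degrees at least $7$.

Maps with weights on both vertex and face degrees were studied through character expansions by Di Francesco and Itzykson \cite{DI} and by Kazakov, Staudacher and Wynter \cite{KSW}. Ferrari \cite{Fer} proposed such an expansion for flat discs, and Budd \cite{Bud25} enumerated a rigid subclass of these. The system \eqref{eq-bethe} was suggested by a formal saddle-point analysis of a character expansion, but our proof is combinatorial. It adapts Baxter's corner transfer matrices \cite{Bax}, and it has some kinship with the operators in \cite{Bud20}. The passage to Theorem \ref{thm-exact} is in the spirit of Tutte's method of invariants \cite{BBR}. Local curvature statistics for the analogous $\mathfrak{sl}_3$ model, under the uniform measure, were obtained by Kogan \cite{Kog}.

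\subsection{Structure of the paper}

In {\bf Section \ref{sec-ctm}} we cut triangulations into sectors and prove Theorem \ref{thm-general}.

In {\bf Section \ref{sec-curves}} we specialize to $h_d=t^{d-6}$. We show that $(P:Q:U)$ then lies on an elliptic curve depending on $z$, and we relate this curve to $G_2$.

In {\bf Section \ref{sec-exact}} we apply the residue theorem to an elliptic integral and obtain Theorem~\ref{thm-exact}.

In {\bf Section \ref{sec-asym}} we prove Theorem \ref{thm-asym} and Corollary \ref{cor-clt} by singularity analysis.

The {\bf Appendix} states four standard results that we use.

\section{Corner transfer matrices}\label{sec-ctm}

In this section the weights are as in Theorem \ref{thm-general}, and every boundary vertex has weight $x$. We write $\ord$ for the $x$-adic valuation. We work in the completed algebraic closure $\mathbb K$ of the field of Laurent series in $x$, with $|y|=2^{-\ord y}$.

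\subsection{Rays and sectors}

Make all triangles equilateral. A \emph{midline} is a maximal straight path that runs through midpoints of edges and is parallel to a side in each triangle it crosses. Midlines avoid vertices, and exactly two pass through each midpoint. In a disc bounded by edges, or by segments of midlines, the boundary turns by at most $2\pi/3$ at each convex corner. The Gauss--Bonnet formula therefore gives:
\begin{quote}
(GB) Such a disc has at least three convex corners. If it is a triangle, all its angles are $\pi/3$.
\end{quote}
In particular, loops and multiple edges cannot occur, midlines are simple arcs ending on the boundary, and two midlines meet at most once.

An \emph{arrow} $d$ is an edge together with a direction of crossing it, and $\bar d$ is the opposite arrow. If $d$ enters a triangle, let $dL$ and $dR$ be the arrows that leave this triangle on the left and on the right. The \emph{ray} $r(d)$ is the part of a midline that crosses $d,dL,dLR,dLRL,\dots$ until it reaches the boundary. Its \emph{length} is the number of triangles it crosses. This is $0$ exactly when $d$ points out of the polygon.

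Given two rays that start on one edge or on one triangle, the \emph{sector} $[r,r']$ is the part of the triangulation swept out by turning clockwise from $r$ to $r'$. Its weight is the product of the weights of its vertices. We consider sectors up to isomorphism, and cuts up to isotopies that avoid vertices.

Any sector can be completed to an admissible triangulation by restoring the missing parts of the cut triangles and placing the missing vertices on the boundary. Hence the only constraint on a sector is the degree bound at its own internal vertices, and two sectors can always be glued along rays of equal length. Conversely, a sector can be cut along any ray that stays inside it.

Define matrices $E,F,V$, indexed by $\ell,\ell'\ge0$. The $(\ell,\ell')$ entry is the total weight of the sectors of the following type whose first and second rays have lengths $\ell$ and $\ell'$:
\[
E:\ [r(d),r(\bar d)],\qquad F:\ [r(dL),r(dR)],\qquad V:\ [r(d),r(dR)].
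\]
These sectors have opening angles $\pi$, $2\pi/3$ and $\pi/3$. The last two contain the vertex opposite $d$, but neither endpoint of $d$. Row $0$ of $V$ vanishes, and $E_{00}=x$ comes from the one-edge triangulation. Write $\ket$ and $\bra$ for the basis column and row with index $0$, and put $\Pi=1-\ket\bra$.

\begin{lemma}\label{lem-relations}
The matrices satisfy
\begin{align}
F^2&=EV,\label{eq-r1}\\
E&=(V+\ket\bra)F,\label{eq-r2}\\
E\ket&=x(1-V)^{-1}\ket,\label{eq-r3}\\
FE\,\Pi&=\Big(\sum_d h_dV^{d-1}+x(1-V)^{-1}\ket\bra E(1-V)^{-1}\Big)\Pi.\label{eq-r4}
\end{align}
\end{lemma}
\begin{proof}
Let $d$ enter a triangle. The rays $r(\bar d),r(dL),r(d),r(dR)$ occur in this clockwise order. They lie on three midlines that already meet pairwise on the triangle, so they meet nowhere else. Cutting $[r(\bar d),r(dR)]$ along $r(dL)$, or instead along $r(d)$, gives \eqref{eq-r1}. Cutting $[r(d),r(\bar d)]$ along $r(dR)$ gives the rows $\ell\ge1$ of \eqref{eq-r2}. Row $0$ says that $\bra E=\bra F$, which is seen by deleting the initial triangle from an $F$-sector whose first ray has length $0$.

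Now let $o$ be the right endpoint of $d$. The arrows $d,dR,dR^2,\dots$ circle around $o$, and their midpoints are joined by a ring of midline segments (an arc, if $o$ is on the boundary). The ray of each arrow prolongs the preceding segment. If two of these rays met, or if one returned to the ring, they would enclose with part of the ring a disc that avoids $o$ and has at most two convex corners. This contradicts (GB). So consecutive rays bound disjoint $V$-sectors.

If $d$ enters from the boundary, these sectors and $o$ make up $[r(d),r(\bar d)]$. This proves \eqref{eq-r3}.

Finally, consider $[r(dR),r(d)]$. Cutting it along $r(\bar d)$ gives the left side of \eqref{eq-r4}. If $o$ is internal of degree $j$, the sector consists of $o$ and $j-1$ $V$-sectors. If $o$ is on the boundary, let $d_0$ be the arrow entering from the boundary with $o$ on its right. Then the sector consists, in order, of $V$-sectors up to a ray of length $0$, the vertex $o$, the sector $[r(\bar d_0),r(d_0)]$, and $V$-sectors from $r(d_0)$ to $r(d)$. This gives the right side.
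\end{proof}

The same decompositions show that $\tr E^2$, $\tr F^3$ and $\tr H(V)$ count triangulations with a marked arrow that is, respectively, arbitrary, entering a triangle, or with internal right endpoint. By Gauss--Bonnet, the triangles of $T$ have $3n-6-k(T)$ corners at boundary vertices. Hence
\begin{align}
\tr E^2-\tr F^3&=A(x)-1,\label{eq-tr1}\\
\tr F^3-\tr H(V)&=N(x):=\sum_{n\ge3}\frac{x^n}{n}\sum_T\big(3n-6-k(T)\big)\prod_{o\text{ internal}}h_{\deg o}.\label{eq-tr2}
\end{align}

\subsection{Eigenvalues}

An \emph{inner edge} of a sector is a side of a cut triangle that lies entirely in the sector. A ray of length $\ell$ has $\lceil\ell/2\rceil$ uncrossed sides on its right and $\lfloor\ell/2\rfloor$ on its left. A last triangle that contributes no inner edge can be added or deleted without changing the weight. So each $X\in\{E,F,V\}$ has the form $X_{\ell\ell'}=\hat X_{\lceil\ell/2\rceil,\lfloor\ell'/2\rfloor}$.

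The images of all three matrices lie in the space of columns whose $\ell$-th entry depends only on $\lceil\ell/2\rceil$. From now on we restrict to this space. The relations and traces are unchanged, and the matrices become
\begin{equation}\label{eq-reduced}
X_{ij}=\hat X_{ij}+\hat X_{i,j-1}\qquad(i,j\ge0,\ \hat X_{i,-1}=0).
\end{equation}

\begin{lemma}\label{lem-orders}
We have $\ord\hat F_{ij}\ge i+j+1$ and $\ord\hat V_{i+1,j}\ge\max(i,j)+1$. At $(h_6,h_7,h_8,\dots)=(1,0,0,\dots)$, the coefficient of $x^{i+j+1}$ in $\hat F_{ij}$ is $\binom{i+j}{i}$, and the coefficient of $x^{i+1}$ in $\hat V_{i+1,i}$ is positive.
\end{lemma}
\begin{proof}
In both cases the sector has $i$ inner edges along its first ray and $j$ along its second. Suppose that it contains $m$ whole boundary edges, and hence $m+1$ boundary vertices. From each inner edge, follow the two midlines into the sector. Each has already crossed the adjacent ray. So it either ends on one of the $m$ boundary edges, each of which receives two midlines, or it joins the two rays and forms a triangle.

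By (GB), there is no such triangle in an $F$-sector, and therefore $2m\ge2(i+j)$. In a $V$-sector, only one of the two midlines through an inner edge makes the required angle $\pi/3$. At most $\min(i,j)$ midlines join the two rays, so $2m\ge2(i+j)-2\min(i,j)$.

At the stated weights, a sector develops into the triangular lattice. The inner edges of an $F$-sector run along two sides of an $i\times j$ parallelogram, meeting at angle $2\pi/3$. If $m=i+j$, the boundary is one of the $\binom{i+j}{i}$ monotone paths across the parallelogram, and each such path bounds exactly one sector. For the last claim, use the lattice triangle of side $i$.
\end{proof}

\begin{proposition}\label{prop-eigen}
The non-zero eigenvalues of $E$, $F$ and $V$ are simple. They are power series in $x$ of orders $3i-2$, $2i-1$ and $i$ respectively, for $i=1,2,\dots$.
\end{proposition}
\begin{proof}
The leading principal minors of Pascal's matrix $\left(\binom{i+j}{i}\right)$ equal $1$. By Lemma \ref{lem-orders}, \eqref{eq-reduced} and the Cauchy--Binet formula, an $m\times m$ minor of $F$ has order at least $m^2$. The inequality is strict unless its rows are $0,\dots,m-1$, and the leading principal minor has order exactly $m^2$. Here we use that a rational polynomial in the weights which is non-zero at $(1,0,0,\dots)$ is non-zero for our weights.

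Similarly, row $i$ of $V+\ket\bra$ is divisible by $x^i$. After dividing, the matrix is lower triangular modulo $x$, with non-zero diagonal. By \eqref{eq-r2}, the sums of the principal $m\times m$ minors of $E$, $F$ and $V$ therefore have orders exactly
\[
\binom m2+m^2,\qquad m^2,\qquad\binom{m+1}2 .
\]
The claim follows from Theorem \ref{thm-serre} and the Newton polygons of the Fredholm determinants.
\end{proof}

\subsection{Proof of Theorem \ref{thm-general}}

Define
\[
Q=\det(1-E^2/z),\qquad P=\det(1-F^3/z),\qquad U=\det(1-H(V)/z).
\]
By Proposition \ref{prop-eigen}, their zeros $q_i,p_i,u_i$ have the asserted orders. In particular they are all distinct. The formula for $A$ is \eqref{eq-tr1}.

Put $\mathbf r=E\ket$, $\mathbf l=\bra E$ and $\mathbf m=\mathbf l(1-V)^{-1}$, so that $\mathbf m-\mathbf l=\mathbf mV$. By \eqref{eq-r1} and \eqref{eq-r2}, we have $F^3=EVF=E^2-\mathbf{rl}$. Multiplying \eqref{eq-r4} on the right by $V=\Pi V$ gives $F^3=H(V)+\mathbf{rm}V$. Thus
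\begin{equation}\label{eq-rankone}
E^2=F^3+\mathbf{rl}=H(V)+\mathbf{rm}.
\end{equation}
Multiplying \eqref{eq-r4} on the left by $V$ instead, and using $VF=\Pi E$ and $V\mathbf r=\mathbf r-x\ket$, gives
\[
\Pi E^2\Pi=\big(H(V)+\mathbf{rm}-x\ket\mathbf m\big)\Pi .
\]
Comparison with \eqref{eq-rankone} yields $\mathbf lE\Pi=x\mathbf m\Pi$. Also $\mathbf lE\ket=x\mathbf m\ket$, by \eqref{eq-r3}. Therefore
\[
x\mathbf m=\mathbf lE,\qquad x(\mathbf m-\mathbf l)=\mathbf lEV=\mathbf lF^2 .
\]

The determinant formula for rank-one perturbations now gives
\begin{align*}
P/Q&=1+\mathbf l(z-E^2)^{-1}\mathbf r,& U/Q&=1+x^{-1}\mathbf lE(z-E^2)^{-1}\mathbf r,\\
Q/P&=1-\mathbf l(z-F^3)^{-1}\mathbf r,& U/P&=1+x^{-1}\mathbf lF^2(z-F^3)^{-1}\mathbf r,\\
Q/U&=1-\mathbf m(z-H(V))^{-1}\mathbf r,& P/U&=1-\mathbf mV(z-H(V))^{-1}\mathbf r.
\end{align*}
Compare residues in each line. At $q_i$, the ratio $xU/P$ equals the $i$-th eigenvalue of $E$. At $p_i$, the ratio $xU/Q$ equals minus the square of the $i$-th eigenvalue of $F$. At $u_i$, the ratio $P/Q$ equals the $i$-th eigenvalue of $V$. This proves \eqref{eq-bethe}.

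For uniqueness, list the unknowns by increasing order: $q_1,p_1,u_1,q_2,\dots$. Factoring out dominant terms puts \eqref{eq-bethe} in the form
\[
q_i\doteq x^2\prod_{j<i}\Big(\frac{u_j}{p_j}\Big)^2,\qquad
p_i\doteq\frac{q_i^3}{x^3}\prod_{j<i}\Big(\frac{q_j}{u_j}\Big)^3,\qquad
u_i\doteq h_6\prod_{j\le i}\Big(\frac{p_j}{q_j}\Big)^6 .
\]
Here $\doteq$ hides a power series, with constant term $1$, in ratios of later unknowns to earlier ones. Suppose that the ratios of corresponding unknowns in two solutions are $1$ modulo $x^m$, which is vacuous for $m=0$. Then the hidden factors agree modulo $x^{m+1}$, and induction along the list shows that the ratios are $1$ modulo $x^{m+1}$. So the two solutions coincide. \qed

\section{An invariant and a family of elliptic curves}\label{sec-curves}

From now on $h_d=t^{d-6}$, so that $H(v)=v^6/(1-tv)$.

\subsection{The invariant}

Define
\begin{equation}\label{eq-Phi}
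\Phi(v,e,z)=\frac{v^3(1-e^2/z)^3-z(1-tv)v^{-3}}{e}-\frac{2e^2}{z}-tv\left(1-\frac{e^2}z\right),
\end{equation}
and put $v(z)=P/Q$ and $e(z)=xU/P$. Let
\begin{equation}\label{eq-cn}
c(x)=1-tx+\sum_{n\ge2}c_nx^n,\qquad c_n=\frac1n\sum_Tt^{k(T)}\Big(n+(1-t)\big(5n-6-k(T)\big)\Big).
\end{equation}
This will turn out to be the series in Theorem \ref{thm-exact}.

\begin{proposition}\label{prop-invariant}
For transcendental $t$,
\[
\Phi(v(z),e(z),z)=\kappa(z):=\frac{c-(1-t)z}{x}.
\]
\end{proposition}
\begin{proof}
We first check that the left side has no pole at any $z\ne0$. At $q_i$, the simple pole of $v$ is cancelled by the zero of $1-e^2/z$. At $u_i$, the simple zero of $e$ is cancelled because $v^6=z(1-tv)$. At $p_i$, the function $e$ has a simple pole, while $f=ev$ is regular and $f^3+z^2$ vanishes. There
\[
\Phi=-\frac{e^2(f^3+z^2)^2}{z^3f^3}+\frac{te(f^3+z^2)}{zf^2}+\text{regular terms}.
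\]
So the left side is a Laurent series converging for all $z\ne0$.

On the circle $\ord z=6i+1$ we have $\ord v=i$ and $\ord e=3i+1$. Each term of \eqref{eq-Phi} then has order at least $-1$, whatever the value of $i$. By Cauchy's inequalities, the Laurent series has no negative powers of $z$.

At infinity, \eqref{eq-tr1} and \eqref{eq-tr2} give $v=1+(A-1)/z+\oh(z^{-2})$ and $e/x=1+N/z+\oh(z^{-2})$. Hence
\[
x\Phi=-(1-t)z+1-tx+(3-2t)(A-1)+(1-t)N+\oh(1/z),
\]
and the constant term is \eqref{eq-cn}.
\end{proof}

\subsection{The curves}

Let $\kappa$ be a free parameter, and put $\Psi=e(\kappa-\Phi)$, which is a polynomial in $e$. We study the curve $\Psi=0$ in the $(v,e)$-plane, with the differential
\[
\omega=\frac{dv}{v\Psi_e}=-\frac{de}{v\Psi_v}.
\]
Substituting $z=w^6$, $v=wa$, $e=w^3b$ and $\tau=tw$ gives
\begin{equation}\label{eq-scaled}
\Phi=\frac{a^3(1-b^2)^3-a^{-3}+\tau a^{-2}}{b}-2b^2-\tau a(1-b^2).
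\end{equation}

For the $G_2$ side, let $1,x_i^{\pm1}$ $(i=1,2,3)$, with $x_1x_2x_3=1$, be the eigenvalues of $g$. Then $\chi=2\operatorname{Re}(x_1+x_2+x_3)$. With $\psi=|x_1+x_2+x_3|^2$, the short and long roots contribute the two factors of
\begin{equation}\label{eq-Delta}
\Delta=\Delta(\chi,\psi)=(4\psi-\chi^2)\big(27+4\chi^3-(18+12\chi)\psi-\psi^2\big).
\end{equation}

\begin{lemma}\label{lem-curve}
Let $\zeta=-t^6z$. Whenever the cubic
\begin{equation}\label{eq-cubic}
y^2=\Delta(\kappa,\psi)-4\zeta
\end{equation}
in the $(\psi,y)$-plane is smooth, the curve $\Psi=0$ is birational to it, and $\omega$ corresponds to $\pm d\psi/y$.
\end{lemma}
\begin{proof}
The map
\[
\alpha=\frac1{a(1-b)},\qquad\lambda=a(1-b^2)+b-\frac1a
\]
is birational. Direct substitution gives
\begin{gather*}
\Phi=6+\frac{(\lambda^2+3)(\alpha-1)\big((\lambda-3)\alpha-\lambda-3\big)+\tau\big((\lambda-1)^2\alpha^2-(\lambda^2+2\lambda-1)\alpha+\lambda+1\big)}{\alpha^2+\lambda\alpha-1},\\
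\frac{da\wedge db}{ab}=-\frac{d\alpha\wedge d\lambda}{\alpha^2+\lambda\alpha-1}.
\end{gather*}
So $\Phi=\kappa$ is a quadratic equation in $\alpha$. Completing the square turns it into
\begin{equation}\label{eq-quartic}
\begin{split}
Y^2={}&(4\kappa+12+\tau^2)\lambda^4+2\tau(\kappa+6)\lambda^3+(\beta+6\tau^2)\lambda^2\\
&+\tau(10\kappa+12)\lambda+4(\kappa+3)^2-3\tau^2,
\end{split}
\end{equation}
where $\beta=\kappa^2+24\kappa+36$, and $\omega=\pm d\lambda/Y$.

The classical invariants of a quartic $\sum f_j\lambda^j$ are
\[
I=12f_4f_0-3f_3f_1+f_2^2,\qquad J=72f_4f_2f_0+9f_3f_2f_1-27f_4f_1^2-27f_0f_3^2-2f_2^3 .
\]
When $4I^3\ne J^2$, they determine the curve together with its differential. For \eqref{eq-quartic} they are
\begin{equation}\label{eq-IJ}
I=\beta^2+192(\kappa+3)^3,\qquad J=2\beta\big(576(\kappa+3)^3-\beta^2\big)-1728\tau^6 .
\end{equation}
With $X=\kappa^2/4-\psi$, the right side of \eqref{eq-cubic} is
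\[
4X^3-2\beta X^2+\tfrac14\big(\beta^2-64(\kappa+3)^3\big)X-4\zeta,
\]
and this has the same invariants.
\end{proof}

As a series in $1/\kappa$, the equation $\Psi=0$ has a unique root $e=\oh(1/\kappa)$. We call it the \emph{small branch}. On it, $\omega=\varpi\,dv/v$, where
\[
\varpi=\frac1{\Psi_e}=\sum_{n\ge0}\kappa^{-n-1}[e^0]\Phi^n .
\]
Write $\varpi=\sum_j\varpi_ja^j$. By \eqref{eq-scaled}, each $\varpi_j$ is a series in $1/\kappa$ whose coefficients are polynomials in $\tau$. Define a primitive of $\omega$ by
\begin{equation}\label{eq-Lambda}
\Lambda(v,z,\kappa)=\varpi_0\log v+\sum_{j\ne0}\varpi_j\frac{a^j}{j}.
\end{equation}
Apart from the logarithm, each coefficient of $\Lambda$ in $1/\kappa$ is a Laurent polynomial in $v$ and $z$.

\subsection{A period computation}

The small branch meets $e=0$ at the roots of $v^6=z(1-tv)$. Let $v_1(z)$ be the root that tends to $1/t$ as $z\to\infty$. The finite critical values of $v^6/(1-tv)$ are $0$ and $-\zeta_*/t^6$. So $v_1$ is analytic and non-zero on the Riemann sphere minus the slit $[-\zeta_*/t^6,0]$. Following the real axis shows that $v_1\sim z^{1/6}$ at $0$, and that $v_1\to6/(5t)$ at the other end of the slit.

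For $0<\zeta<\zeta_*$, let $v_\pm=v_1(-\zeta/t^6\pm i0)$, and define the series
\[
\Gamma(\kappa,\zeta)=\frac{\Lambda(v_+,-\zeta/t^6,\kappa)-\Lambda(v_-,-\zeta/t^6,\kappa)}{2\pi i}=\frac1{2\pi i}\int_{v_-}^{v_+}\omega .
\]
The substitution $(v,e,z)\mapsto(tv,t^3e,t^6z)$ shows that $\Gamma$ does not depend on $t$.

\begin{proposition}\label{prop-period}
The variable $Z$ has maximum $\zeta_*$, and, as series in $1/\kappa$,
\[
\Gamma(\kappa,\zeta)\,d\zeta=\Ex\left[\frac1{\kappa-\chi}\,;\ Z\in d\zeta\right].
\]
\end{proposition}
\begin{proof}
We first describe the right side. The pair $(\chi,\psi)$ maps an alcove of $G_2$ bijectively onto the region where both factors of \eqref{eq-Delta} are non-negative, with Jacobian proportional to $\sqrt\Delta$. By Weyl's integration formula, $(\chi,\psi)$ has density proportional to $\sqrt\Delta$. Put $y=(2S-1)\sqrt\Delta$. Then $(\chi,\psi,y)$ is uniformly distributed on the solid $y^2\le\Delta$ over this region, and $y^2=\Delta-4Z$. So the density of $(\chi,Z)$ is a constant times the period of $d\psi/y$ around the real oval of \eqref{eq-cubic}.

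The function $\log Z$ has negative definite Hessian on the open alcove times $(0,1)$, because $\log\Delta$ is a sum of terms $\log(4\sin^2)$. So $Z$ has a single critical point there, a non-degenerate maximum. By \eqref{eq-Delta} it lies at $(\chi,\psi,S)=(-6/5,9/5,1/2)$, where $Z=\zeta_*$. It follows that the coefficients on the right side, like those on the left, are real-analytic in $\zeta\in(0,\zeta_*)$. For $\zeta$ slightly less than $\zeta_*$, the range of $\chi$ on $\{Z=\zeta\}$ is a short interval $[\chi_-,\chi_+]$. Its endpoints are the only values of $\kappa$ near $-6/5$ for which \eqref{eq-cubic} is singular, and the real oval shrinks to a point there.

Now take $t=1$ and $z=-\zeta$. Then
\[
\Psi=(\kappa+v)e-\big(v^3+\zeta(1-v)v^{-3}\big)-\frac{3v^3}{\zeta}e^2+\oh(e^3).
\]
For $(\kappa,\zeta)=(-6/5,\zeta_*)$, this vanishes at $(v,e)=(6/5,0)$ and has a critical point there. Its quadratic part has discriminant $1-25\ne0$. Fix a small disc $\mathcal D$ about $\kappa=-6/5$, and take $\zeta$ sufficiently close to $\zeta_*$. Outside $\mathcal D$, the small branch continues analytically in $\kappa$ for all $v$ near $6/5$, by the implicit function theorem. So $\Gamma$ is analytic outside $\mathcal D$, and it vanishes at $\kappa=\infty$.

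For $\kappa$ in a neighborhood of $\overline{\mathcal D}$, the Morse lemma gives local coordinates in which the curve is $X_1X_2=m(\kappa)$. There $\omega$ is a holomorphic function of $(X_1,X_2,\kappa)$ times $dX_1/X_1$, and termwise integration gives
\[
\Gamma=\frac{\Omega(\kappa)}{(2\pi i)^2}\log\frac{X_1^+(\kappa)}{X_1^-(\kappa)}+\text{holomorphic}.
\]
Here $X_1^\pm$ are the coordinates of the points $(v_\pm,0)$, and $\Omega$ is the period of $\omega$ around the local annulus. The function $\Omega$ is holomorphic and non-zero.

The functions $X_1^\pm$ can vanish only where $m$ does. Near a zero of $m$, the curve contains essential annuli of arbitrarily large modulus, so its $j$-invariant is unbounded. By Lemma \ref{lem-curve}, such a zero is $\chi_+$ or $\chi_-$. Since $\Gamma$ is single-valued on $\partial\mathcal D$, the logarithm equals an integer multiple of $\log\frac{\kappa-\chi_+}{\kappa-\chi_-}$, plus a holomorphic function. Thus $\Gamma$ is the Cauchy transform of an integer multiple of $\Omega(\chi)\,d\chi/4\pi^2$ on $[\chi_-,\chi_+]$. Moreover, $\Omega$ is a period of \eqref{eq-cubic} that stays bounded at $\chi_\pm$, so it is an integer multiple of the period around the real oval.

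The two sides of the proposition therefore agree up to a factor that takes only countably many values as $\zeta$ varies near $\zeta_*$. By analyticity they agree up to one constant factor on $(0,\zeta_*)$. The coefficient of $1/\kappa$ in $\Gamma$ is the jump of $\log v_1/2\pi i$ across the slit. Since $\log v_1=-1/z+\oh(z^{-2})$ at infinity, this jump has integral $1$. So the factor is $1$.
\end{proof}

\section{Proof of Theorem \ref{thm-exact}}\label{sec-exact}
\subsection{Outline of the proof}

Fix a transcendental $t<1$ close to $1$. We evaluate the primitive $\Lambda$ at two points of the curve $\Phi=\kappa(z)$:
\[
\Lambda_0(z)=\Lambda(v(z),z,\kappa(z)),\qquad\Lambda_1(z)=\Lambda(v_1(z),z,\kappa(z)).
\]
Since $1/\kappa(z)=\oh(x)$, both are power series in $x$. The coefficients of $\Lambda_0$ are rational in $z$, with possible poles at $0$ and $1/(1-t)$. Those of $\Lambda_1$ are analytic away from the slit and $1/(1-t)$. We proceed as follows.
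\begin{enumerate}
\item[(1)] We show that $\Lambda_0$ has no pole at $0$.
\item[(2)] We show that $\Lambda_0-\Lambda_1$ is analytic near $\infty$, and we find its residue there.
\item[(3)] The residue theorem and Proposition \ref{prop-period} then give \eqref{eq-c}.
\item[(4)] We derive \eqref{eq-A} from \eqref{eq-c} by a first-order differential equation.
\end{enumerate}

\subsection{Regularity at the origin}

\begin{lemma}\label{lem-inner}
Every coefficient of $\Lambda_0$ is regular at $z=0$.
\end{lemma}
\begin{proof}
Let $w$ range over the open unit disc $\mathbb D$ of $\mathbb K$, and let $\mathcal C_w$ be the curve \eqref{eq-quartic} with $\kappa=\kappa(w^6)$ and $\tau=tw$. We have $|\kappa|=|x|^{-1}$. By \eqref{eq-IJ}, the leading coefficient, $I$, $J$ and $4I^3-J^2$ have absolute values $|\kappa|$, $|\kappa|^4$, $|\kappa|^6$ and $|\kappa|^{11}$. Theorem \ref{thm-tate} therefore identifies $\mathcal C_w$ with $\mathbb K^*/\mathfrak q(w)^{\mathbb Z}$. In the coordinate $\xi$ on $\mathbb K^*$, we have $d\xi/\xi=\eta(w)\omega$, with $\eta$ analytic and nowhere zero.

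On the annulus $1<|a|<|x|^{-1/3}$, the small branch converges and has $|b|<1$, by \eqref{eq-scaled}. It maps this annulus to $\mathcal C_w$. Lift the map to $\mathbb K^*$. The lift satisfies $a\,\partial_a\log\xi=\eta\varpi$, so $\eta\varpi_0$ is an integer $m$. This integer is non-zero, because $\varpi_0=\kappa^{-1}(1+\oh(x))$. Hence the lift is
\[
\xi(a,w)=\eta_1(w)\,a^m\exp\Big(\frac m{\varpi_0}\sum_{j\ne0}\varpi_j\frac{a^j}j\Big).
\]
By lifting the image of one fixed $a$ over all of $\mathbb D$, we may take $\eta_1$ analytic and nowhere zero on $\mathbb D$.

By Proposition \ref{prop-invariant}, the pair $(v(w^6),e(w^6))$ defines a meromorphic section of the family over $\mathbb D\setminus\{0\}$. The fibers are complete, so the section is analytic. It lifts to a nowhere-zero analytic function $\xi_0$ on $\mathbb D\setminus\{0\}$. The Newton polygon of $\xi_0$ has no corner, so $\xi_0$ is a power of $w$ times a nowhere-zero analytic function on $\mathbb D$.

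For $|x|^{1/3}<|w|<1$, we have $|v-1|<1$ and $|e|=|x|$. So the section lies on the small branch, with $a=v/w$. For a suitable choice of lift,
\[
\xi_0=\eta_1w^{-m}\exp(m\Lambda_0/\varpi_0).
\]
The exponential has constant absolute value $1$ on this annulus. It must therefore extend to a nowhere-zero analytic function on $\mathbb D$. Taking the logarithmic derivative shows that the Laurent expansion of $\Lambda_0$ on the annulus has no negative powers of $w$. That expansion is obtained by expanding each $x$-coefficient of $\Lambda_0$ at $z=0$, so the lemma follows.
\end{proof}

\subsection{The residue at infinity}

We now let $z$ be a complex variable.

\begin{lemma}\label{lem-outer}
There is $R>2\zeta_*$ such that, if $1-t$ is small enough, every coefficient of $\Lambda_0-\Lambda_1$ extends analytically from $|z|=R$ to $|z|\ge R$, and
\[
\Lambda_0-\Lambda_1=\frac{x\log(1/t)}{(1-t)z}+\oh(z^{-2}).
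\]
\end{lemma}
\begin{proof}
Put $e=x\epsilon$ and $y=x^2\epsilon^2/z$. The equation $\Phi=\kappa(z)$ becomes
\[
\frac{1-tv}{v^3}=(1-t)\epsilon+\frac1z\Big(v^3(1-y)^3-c\epsilon-x\epsilon\big(2y+tv(1-y)\big)\Big).
\]
At $t=1$ and $z=\infty$, it has the simple root $v=1$. So for $|\epsilon|\le2$, and for $1-t$, $1/z$, $x$ and $c-1$ all small, it has a unique root $v=\nu(\epsilon)$ near $1$, analytic in all these variables. Choose $R$ accordingly, take $1-t<1/(2R)$, and substitute the formal series $c(x)$.

We have $\nu(0)=v_1(z)$. We also have $\nu(U/P)=v(z)$, since both sides solve the same equation and equal $1$ at $x=0$. On $|z|=R$, the point $(\nu(\epsilon),x\epsilon)$ lies on the small branch, because its second coordinate is $\oh(x)$. Integrating $\omega=-de/(v\Psi_v)$ gives
\[
\Lambda_0-\Lambda_1=\frac xz\int_0^{U/P}\frac{d\epsilon}{(3-2t\nu)\nu^{-3}+\oh(1/z)}.
\]
The coefficients of the integral are analytic in $1/z$ for $|z|\ge R$, after enlarging $R$ if necessary. At $z=\infty$, we have $U/P=1$ and $(1-t)\,d\epsilon=-(3-2t\nu)\nu^{-4}d\nu$. There the integral equals
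\[
-\frac1{1-t}\int_{1/t}^1\frac{d\nu}\nu=\frac{\log(1/t)}{1-t}.\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{eq-c}}

The circle $|z|=R$ encloses the slit but not $1/(1-t)$. Lemmas \ref{lem-inner} and \ref{lem-outer} give, coefficientwise in $x$,
\[
\frac1{2\pi i}\oint_{|z|=R}\Lambda_1\,dz=-\frac{x\log(1/t)}{1-t}.
\]
Since $v_1/w\to1$ at the origin, \eqref{eq-Lambda} shows that the coefficients of $\Lambda_1$ grow at most logarithmically there. We may therefore collapse the contour onto the slit. At $z=-\zeta/t^6$ we have $\kappa(z)=(c+s\zeta)/x$. By Proposition \ref{prop-period}, the left side equals
\[
-\frac1{t^6}\int_0^{\zeta_*}\Gamma\Big(\frac{c+s\zeta}x,\zeta\Big)d\zeta=-\frac x{t^6}\,\Ex\left[\frac1{c-x\chi+sZ}\right].
\]

This proves \eqref{eq-c} for the series \eqref{eq-cn}, for all transcendental $t<1$ near $1$. The coefficients of both sides are real-analytic in $t\in(0,6/5)$, so the identity holds on that interval. The solution is unique because $\Ex[(1+sZ)^{-2}]\ne0$.

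\subsection{Proof of \eqref{eq-A}}

Put $D=c-x\chi+sZ$, and introduce the derivation
\[
\mathcal L=(6-5t)x\partial_x-t(1-t)\partial_t .
\]
With $W=\sum_{n\ge2}a_nx^n/n$, formula \eqref{eq-cn} says that $c=1-tx+t^{-6}\mathcal L(t^6W)$. Applying $x\partial_x$ gives
\begin{equation}\label{eq-pde}
\mathcal L\big(t^6(A-1)\big)=t^6x(c'+t),
\end{equation}
where $c'=\partial_xc$.

One checks that $\mathcal Lx=(6-5t)x$, that $\mathcal Ls=(6-5t)s$, and that $\mathcal L\theta=t^6-(6-5t)\theta$. Hence $\mathcal LD=(6-5t)D+\dot c$, where $\dot c=\mathcal Lc-(6-5t)c$. Applying $\mathcal L$ and $\partial_x$ to \eqref{eq-c}, we obtain
\begin{equation}\label{eq-cdot}
\dot c\;\Ex[D^{-2}]=-t^6,\qquad c'\,\Ex[D^{-2}]=\Ex[\chi D^{-2}].
\end{equation}
Therefore $\mathcal L(x\Ex[\chi/D])=-x\dot c\,\Ex[\chi D^{-2}]=t^6xc'$. Also $\mathcal L(t^6x)=t^7x$. So $t^6x+x\Ex[\chi/D]$ satisfies the same equation \eqref{eq-pde} as $t^6(A-1)$.

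The difference of these two series is killed by $\mathcal L$, so its coefficient of $x^n$ is a constant multiple of $s^{-n}$. That coefficient is analytic at $t=1$, where $s=0$, so it vanishes for $n\ge1$. The constant terms are both $0$. This completes the proof of Theorem \ref{thm-exact}. \qed

\section{Proof of Theorem \ref{thm-asym}}\label{sec-asym}

Let $0<t\le1$, so that $s\ge0$. Since $3n-6-k(T)\ge0$, formula \eqref{eq-cn} gives $c_n\ge a_n>0$ for $n\ge2$, and $c_2=3-2t$. Put
\[
\sigma=6-\chi,\qquad\delta=c-6x,\qquad D=\delta+x\sigma+sZ.
\]

The function $\sigma$ vanishes only at the identity. Take polar coordinates $(r,\phi)$ on the torus there, with short roots of length $1$. Haar measure on the torus is $\frac{\sqrt3}{8\pi^2}r\,dr\,d\phi$, and
\[
\sigma=\tfrac32r^2+\oh(r^4),\qquad\Delta=\tfrac{27}{1024}r^{12}\sin^2(6\phi)+\oh(r^{14}).
\]
By Weyl's formula, the density of $\sigma$ near $0$ is asymptotic to $k_0\sigma^6$, where
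\begin{equation}\label{eq-k0}
6!\,k_0=\frac{5\sqrt3}{864\pi}.
\end{equation}

\subsection{The positive axis}

The function $\Ex[1/(x\sigma+sZ)]$ decreases strictly from $\infty$ to $0$ on $x>0$. So it equals $\theta$ at a unique point $x_*=1/\rho$. Put $m_j=\Ex[\sigma^jD_*^{-2}]$ for $j=0,1$. Both are finite.

For $0\le x<x_*$, the equation $\Ex[1/D]=\theta$ has a unique solution $\delta(x)>0$. This solution is real-analytic and decreasing, and it tends to $0$ at $x_*$, with $\delta'(x)\to-m_1/m_0$. By Pringsheim's theorem, the series $c$ converges for $|x|<x_*$. Since the $a_n$ dominate the Catalan numbers, $x_*\le1/4$. Since $c/x=6+\delta/x$ is decreasing,
\begin{equation}\label{eq-bound}
\sum_{n\ge2}(n-1)c_nx_*^n\le1 .
\end{equation}
The coefficients of $\dot c$ are $\oh(nc_n)$, because $k(T)\le3n$. Hence both $c$ and $\dot c$ are continuous on the closed disc $|x|\le x_*$.

\subsection{Analytic continuation}

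\begin{lemma}\label{lem-circle}
The functions $c$ and $A$ continue analytically across every point $x\ne x_*$ of the circle $|x|=x_*$.
\end{lemma}
\begin{proof}
We first show that if $|x|\le x_*$ and $x\ne x_*$, then $D$ does not vanish on the support of $(\chi,Z)$. This is clear for $0\le x<x_*$. Otherwise write
\[
\frac Dx=\frac{1+sZ}{x}-t-\chi+\sum_{n\ge2}c_nx^{n-1}.
\]
Suppose that $x=re^{i\phi}$ with $0<\phi<\pi$. Then $\operatorname{Im}(D/x)<0$, by \eqref{eq-bound} and the inequality $|\sin j\phi|\le j\sin\phi$, which is strict for $j\ge2$. The lower half-disc is symmetric. For $x=-r$, we bound the terms with odd $n\ge3$ by \eqref{eq-bound}, and find
\[
\frac Dx\le-\frac1r-t+3-c_2r+\frac{1-c_2r^2}{2r}\le-\frac18-\frac t4 .
\]
In the last step we used that the middle expression increases on $0<r\le1/4$.

It follows that \eqref{eq-c}, \eqref{eq-A} and \eqref{eq-cdot} hold on the closed disc minus $x_*$. The first identity in \eqref{eq-cdot} shows that $\Ex[D^{-2}]\ne0$ there. The implicit function theorem now continues $c$, and \eqref{eq-A} continues $A$.
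\end{proof}

\subsection{The singular expansion}

\begin{lemma}\label{lem-local}
For $j=0,1$, there are functions $R_j$ and $L_j$, holomorphic near $(0,x_*)$, such that for small $\delta>0$ and real $x$ near $x_*$,
\[
\Ex\left[\frac{\sigma^j}{\delta+x\sigma+sZ}\right]=R_j(\delta,x)+L_j(\delta,x)\,\delta^{6+j}\log\delta .
\]
Moreover, $L_0(0,x)=-k_0x^{-7}$.
\end{lemma}
\begin{proof}
For each value of $S$, the function $Y=x\sigma+sZ$ on the torus vanishes only at the identity, where it has a non-degenerate minimum. The weight $\sigma^j\Delta$ vanishes there to order $12+2j$. By the Morse lemma with parameters, for $y$ in a small interval $[0,y_0]$,
\[
\Ex[\sigma^j;\,Y\in dy]=y^{6+j}f_j(y,x)\,dy,
\]
where $f_j$ is real-analytic and $f_0(0,x)=k_0x^{-7}$. The contribution of $\{Y>y_0\}$ to the expectation is real-analytic in $(\delta,x)$. The remaining integral over $[0,y_0]$ equals $-(-\delta)^{6+j}f_j(-\delta,x)\log\delta$, plus a holomorphic function.
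\end{proof}

At $(0,x_*)$ we have $R_0=\theta$, $\partial_\delta R_j=-m_j$ and $\partial_xR_0=-m_1$. Put $X=1-x/x_*$ and $\mu=m_1/m_0$. The equation $R_0=\theta$ has a holomorphic solution $\delta_0(x)=\mu x_*X+\oh(X^2)$.

For small $X$ with $|\arg X|<3\pi/4$, the contraction principle on the disc $|\delta-\delta_0|\le|X|^2$ gives a unique, analytic solution of $R_0+L_0\delta^6\log\delta=\theta$. It continues $\delta(x)$, and it satisfies
\[
\delta(x)=(\text{holomorphic})-\frac{k_0\mu^6}{m_0x_*}X^6\log X+\oh(X^7\log X).
\]
By \eqref{eq-A}, we have $A=1+x+t^{-6}x(6\theta-\Ex[\sigma/D])$. Lemma \ref{lem-local} with $j=1$ therefore gives
\[
A(x)=(\text{holomorphic})-\frac{k_0\mu^7}{t^6}X^6\log X+\oh(X^7\log X).
\]

Together with Lemma \ref{lem-circle}, this shows that $A$ is analytic in a Delta-domain at $x_*$. Theorem~\ref{thm-transfer} and \eqref{eq-k0} now give the asserted formula for $a_n(t)$.

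It remains to check uniformity. The point $x_*$ depends continuously on $t$. By \eqref{eq-bound}, $c$ is jointly continuous in $(x,t)$ on the closed discs $|x|\le x_*(t)$. The functions in Lemma \ref{lem-local} are analytic in $s$. So the Delta-domain and the error bound can be chosen locally uniformly in $t\in(0,1]$. \qed

\subsection{Proof of Corollary \ref{cor-clt}}

The ratio $Z/\sigma$ is bounded, so $\rho(t)$ is analytic on a neighborhood of $(0,1]$. Differentiating its defining equation at $t=1$, where $s'=-1$ and $\theta'=11/2$, gives the stated value of $\gamma$. By the uniformity in Theorem \ref{thm-asym}, for every $y>0$,
\[
\Ex\,e^{-y(k(T_n)-\gamma n)/\sqrt n}=e^{y\gamma\sqrt n}\,\frac{a_n(te^{-y/\sqrt n})}{a_n(t)}\longrightarrow e^{y^2\mathcal V/2},\qquad\mathcal V=\Big(t\frac d{dt}\Big)^2\log\rho\ge0 .
\]
Theorem \ref{thm-mgf} gives convergence to a Gaussian of variance $\mathcal V$.

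To see that $\mathcal V>0$, call a heptagon cut off by a chord of $T_n$ a \emph{cap}. For $n>12$, caps do not overlap. Given their positions and everything outside them, their curvatures are independent Bernoulli variables with parameter $t/(49+t)$. The expected number of caps is $na_7a_{n-5}/a_n$, which grows linearly, and there are at most $n$ of them. So with probability bounded away from $0$ there are linearly many caps, and then $k(T_n)$ has conditional fluctuations of order $\sqrt n$. The limit law is therefore not a point mass. \qed

\appendix
\section{Appendix}

We collect the results quoted above. The first two concern a complete, algebraically closed non-archimedean field $\mathbb K$ of residue characteristic $0$.

\begin{theorem}[Serre \cite{Ser}]\label{thm-serre}
Let $X$ be a matrix over $\mathbb K$ whose rows are bounded and tend to $0$ in supremum norm. Then $\det(1-X/z)$ is entire in $1/z$, and its coefficients are the signed sums of principal minors. It equals $\prod(1-\lambda_i/z)$, where the $\lambda_i$ are the non-zero eigenvalues, and $\tr X^m=\sum\lambda_i^m$. The determinant is multiplicative. At a simple $\lambda_i$, the resolvent has a simple pole, whose residue is the rank-one projection onto the eigenspace.
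\end{theorem}

\begin{theorem}[Tate uniformization; see {\cite[Ch.~5]{FvdP}} and {\cite[Ch.~4]{Ber}}]\label{thm-tate}
Let $f_w(\lambda)$ be a quartic whose coefficients are analytic on the open unit disc $\mathbb D$. Suppose that its leading coefficient, $I$, $J$ and $4I^3-J^2$ are nowhere zero, and that $|4I^3-J^2|<|I|^3$. Then the family of complete curves $Y^2=f_w(\lambda)$ is analytically isomorphic to $(\mathbb K^*\times\mathbb D)/\mathfrak q(w)^{\mathbb Z}$, for an analytic function $\mathfrak q$ with $0<|\mathfrak q|<1$. The quotient map is a covering of Berkovich spaces. Discs, annuli and punctured discs are simply connected, so analytic maps from them lift to $\mathbb K^*\times\mathbb D$.
\end{theorem}

A \emph{Delta-domain} at $x_*>0$ is a set $\{|x|<x_*+\epsilon,\ x\ne x_*,\ |\arg(x-x_*)|>\phi\}$, with $\epsilon>0$ and $0<\phi<\pi/2$.

\begin{theorem}[Flajolet, Odlyzko \cite{FO}]\label{thm-transfer}
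Let $f$ be analytic in a Delta-domain at $x_*$. Suppose that as $X=1-x/x_*\to0$ in this domain, $f$ equals a polynomial plus $-CX^6\log X+\oh(X^7\log X)$. Then
\[
[x^n]f=x_*^{-n}\left(6!\,C\,n^{-7}+\oh(n^{-8}\log n)\right),
\]
uniformly over families for which the hypotheses hold uniformly.
\end{theorem}

\begin{theorem}[Mukherjea, Rao, Suen \cite{MRS}]\label{thm-mgf}
Suppose that the moment generating functions of a sequence of random variables converge to that of a random variable $Y$ on a non-empty open interval, which need not contain $0$. Then the sequence converges to $Y$ in law.
\end{theorem}

\begin{thebibliography}{BTWZ}
\bibitem[Bax]{Bax} R.~J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982, Chapter 13.
\bibitem[Ber]{Ber} V.~G. Berkovich, \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}, Amer. Math. Soc., 1990.
\bibitem[BBR]{BBR} O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel, Counting quadrant walks via Tutte's invariant method, \emph{Combinatorial Theory} 1 (2021).
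\bibitem[BTWZ]{BTWZ} A.~Bostan, J.~Tirrell, B.~W. Westbury and Y.~Zhang, On sequences associated to the invariant theory of rank two simple Lie algebras, preprint, 2019.
\bibitem[Bud20]{Bud20} T.~Budd, Winding of simple walks on the square lattice, \emph{J. Combin. Theory Ser. A} 172 (2020).
\bibitem[Bud25]{Bud25} T.~Budd, Discrete flat disks: rigid quadrangulations, arXiv:2509.24785.
\bibitem[DI]{DI} P.~Di Francesco and C.~Itzykson, A generating function for fatgraphs, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 59 (1993), 117--139.
\bibitem[Fer]{Fer} F.~Ferrari, Random disks of constant curvature: the lattice story, arXiv:2406.06875.
\bibitem[FO]{FO} P.~Flajolet and A.~Odlyzko, Singularity analysis of generating functions, \emph{SIAM J. Discrete Math.} 3 (1990), 216--240.
\bibitem[FvdP]{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid Analytic Geometry and Its Applications}, Birkh\"auser, 2004.
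\bibitem[KSW]{KSW} V.~A. Kazakov, M.~Staudacher and T.~Wynter, Almost flat planar diagrams, \emph{Comm. Math. Phys.} 179 (1996), 235--256.
\bibitem[Kog]{Kog} D.~Kogan, Asymptotic face distributions in random reduced $\mathfrak{sl}_3$ webs, arXiv:2510.01372.
\bibitem[Kup]{Kup} G.~Kuperberg, Spiders for rank 2 Lie algebras, \emph{Comm. Math. Phys.} 180 (1996), 109--151.
\bibitem[MRS]{MRS} A.~Mukherjea, M.~Rao and S.~Suen, A note on moment generating functions, \emph{Statist. Probab. Lett.} 76 (2006), 1185--1189.
\bibitem[Sch]{Sch} R.~Scherer, A criterion for sharpness in tree enumeration and the asymptotic number of triangulations in Kuperberg's $G_2$ spider, \emph{Combinatorial Theory} 4(1) (2024); arXiv:2003.07984.
\bibitem[Ser]{Ser} J.-P. Serre, Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques, \emph{Publ. Math. IH\'ES} 12 (1962), 69--85.
\bibitem[Wes]{Wes} B.~W. Westbury, Enumeration of non-positive planar trivalent graphs, \emph{J. Algebraic Combin.} 25 (2007), 357--373.
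\end{thebibliography}

\end{document}
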